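\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Matching groups and integral reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the group of any matching with $N$ edges in a finite graph into $O(2N,N;\ZZ)\subset GL_{3N}(\ZZ)$. The image is undistorted and preserves a properly convex cone. The real rank $N$ is optimal among discrete embeddings, and the dimension $3N$ is optimal among those preserving such a cone. We also prove that matching groups are conjugacy $p$-separable for all primes $p$, and we answer a question of Turaev about their permutation representations.
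\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a matching in a finite graph $\Gamma$, where multiple edges are allowed and loops are not. If the edges of a cycle lie alternately in and out of $A$, then exchanging the two kinds of edges produces another matching. Turaev \cite{Tu} calls this move a \emph{gliding}. He defines the \emph{matching group} $\pi_A$ as the group of sequences of glidings leading from $A$ back to $A$, where a gliding cancels with its reverse and glidings along vertex-disjoint cycles commute. His main theorem says that $\pi_A$ is the fundamental group of a nonpositively curved cubed complex, embeds in a finitely generated right-angled Artin group, and hence embeds in $SL_n(\ZZ)$ for some $n$.

The Artin group in question has a generator for every even cycle of $\Gamma$. If there are $c$ such cycles, then the representations of Artin groups from \cite{DJ}, \cite{HsW} give matrices of size about $2c$. The number $c$ is not bounded in terms of the number $N$ of edges of $A$, and even for simple graphs on $2N$ vertices it can reach $(2N-1)!/2$.

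Our main result, Theorem~\ref{main}, is an embedding
$$\pi_A\hookrightarrow O(2N,N;\ZZ)\subset GL_{3N}(\ZZ)\subset SL_{3N+1}(\ZZ)$$
for every finite graph and every matching with $N$ edges. Here $O(2N,N;\ZZ)$ is the integral orthogonal group of the diagonal form with $2N$ entries $+1$ and $N$ entries $-1$. The embedding is quasi-isometric, and it presents $\pi_A$ as the fundamental group of a properly convex real projective manifold of dimension $3N-1$.

This result is sharp in two respects (Theorem~\ref{lower}). For every $N$ there is a matching with $N$ edges whose group is not a discrete subgroup of any real algebraic group of real rank less than $N$, and is not the fundamental group of any properly convex manifold of dimension less than $3N-1$. If one asks only for an embedding in $GL_m(\ZZ)$, then the least $m$ serving all matchings with $N$ edges satisfies $2N\leq m\leq 3N$. We do not determine its exact value.

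We also strengthen the other half of Turaev's theorem. His embedding in an Artin group turns out to be injective on conjugacy classes (Theorem~\ref{conj}). By a theorem of Toinet \cite{To}, non-conjugate elements of $\pi_A$ therefore stay non-conjugate in a finite $p$-group quotient, for every prime $p$. Ordinary conjugacy separability of $\pi_A$ can be deduced from \cite{Tu}, \cite{HW}, and \cite{Mi}, but the property obtained here fails already for a subgroup of index two in a right-angled Artin group. Finally, Turaev constructs a family of homomorphisms from $\pi_A$ to symmetric groups and asks whether their kernels have trivial intersection \cite[Section 9.7]{Tu}. We show that this holds if and only if $\pi_A$ is abelian (Theorem~\ref{perm}).

The idea of obtaining faithful representations and invariant cones from reflections in vectors with nonpositive products belongs to Tits and Vinberg \cite{Vi}. It has been applied to cubulated groups in \cite{DFWZ}, and invariant cones are used in \cite{DGK} to construct integral representations of free products. In our construction the coordinates are attached to the edges of the current matching, three to each edge, and they travel with the matching as it glides. The resulting reflections need not satisfy Vinberg's conditions, and we replace his theorem by a direct estimate.

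Section~\ref{prelim} fixes the notation. The representation is built in Section~\ref{rep}, and the lower bounds are proved in Section~\ref{bounds}. Sections~\ref{conjsec} and~\ref{permsec} treat conjugacy and permutations.

\section{Preliminaries on matchings and glidings}\label{prelim}

\subsection{The dimer complex}\label{dimer}
Glidings of a matching $A$ involve only the subgraph induced by the endpoints of its edges. We therefore assume that $\Gamma$ has $2N$ vertices, $N\geq 1$, and that $A$ is a perfect matching. Let $E$ be the set of edges of $\Gamma$ and $\D$ the set of its perfect matchings. For $B\in\D$ and a vertex $v$, write $B_v$ for the edge of $B$ at $v$.

We regard a cycle as a set of edges; two parallel edges form a cycle. An even cycle $s$ is the disjoint union of two matchings, its \emph{halves}. It is \emph{$B$-alternating} if $B\cap s$ is a half of $s$. In this case the symmetric difference $sB=s\sd B$ belongs to $\D$, and $B_v\in s$ for every vertex $v$ of $s$. Two cycles \emph{meet} if they share a vertex and are \emph{independent} otherwise.

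The \emph{dimer complex} $X$ has vertex set $\D$. Any $B\in \D$ and any $k$ pairwise independent $B$-alternating cycles span a $k$-cube of $X$, whose vertices are obtained from $B$ by gliding along some of these cycles. By definition, $\pi_A=\pi_1(X,A)$. This group is torsion-free \cite[Section 6.4]{Tu}.

\subsection{Paths}\label{paths}
An edge path in $X$ is given by an initial matching $B_0$ and a sequence of even cycles $s_1,\dots,s_n$ such that $s_k$ is $B_{k-1}$-alternating, where $B_k=s_kB_{k-1}$. Homotopy relative to the endpoints is generated by two moves: inserting or deleting two consecutive equal cycles, and transposing two consecutive independent cycles.

Call the path \emph{reduced} if, whenever $j<k$ and $s_j=s_k$, some $s_l$ with $j<l<k$ meets $s_k$. The two moves shorten any non-reduced path, so a shortest path in a homotopy class is reduced. For $\alpha\in\pi_A$, let $|\alpha|$ be the length of a shortest edge loop representing $\alpha$. Since $X$ is finite, this function is bi-Lipschitz equivalent to a word length on $\pi_A$.

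For $B,C\in\D$, the set $B\sd C$ is a union of pairwise independent $B$-alternating cycles. They pass exactly through the vertices $v$ with $B_v\neq C_v$. Gliding along them in any order gives a path from $B$ to $C$, which we call \emph{direct}.

\subsection{Example}\label{example}
Let $F_r$ denote the free group of rank $r$. If $\Gamma$ consists of two vertices joined by four edges, then $X$ is the complete graph $K_4$ and $\pi_A=F_3$.

For $N\geq 2$, take a cycle of length $2N$ and replace each edge of one half by four parallel edges. The $4^N$ perfect matchings made of the new edges span a copy of $(K_4)^N$ in $X$. There is one more perfect matching, and it differs from each of the others by a cycle passing through all vertices. Thus $X$ is $(K_4)^N$ with a cone attached over its vertex set, and
$$\pi_A\cong (F_3)^N * F_{4^N-1}.$$
This group is neither free nor a non-trivial direct product, so it also provides the example requested in \cite[Remark 6.6.3]{Tu}.

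\section{The reflection representation}\label{rep}

\subsection{Roots}\label{roots}
Equip $L=\ZZ^3$ and $\RR^3$ with the form $\la x,y\ra=x_1y_1+x_2y_2-x_3y_3$. For a positive integer $j$, put
$$u(j)=(2j,\,2j^2-1,\,2j^2),\qquad w(j)=(4j,\,4j^2-1,\,4j^2+1).$$
A computation gives
\begin{equation}\label{gram}
\begin{gathered}
\la u(j),u(k)\ra=1-2(j-k)^2,\qquad \la u(j),w(k)\ra=1-4(j-k)^2,\\
\la w(j),w(k)\ra=-8(j-k)^2.
\end{gathered}
\end{equation}
Label the even cycles $s$ of $\Gamma$ by distinct positive even integers $j(s)$, and set $u_s=u(j(s))$, $w_s=w(j(s))$.

For $B\in\D$, let $L^B$ be the orthogonal sum of copies of $L$ indexed by the edges of $B$. Its isometry group is $O(2N,N;\ZZ)$. An \emph{$s$-root} in $L^B$ is a vector with one component equal to $u_s$ and each of the other components equal to $w_s$ or $0$. We do not require $s$ to be $B$-alternating here. Let $U^B\subset L^B\otimes\RR$ be the set of vectors all of whose components lie in the open cone
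$$U=\{x\in\RR^3 \mid |x_1|+|x_2|<x_3\}.$$

\begin{lemma}\label{products}
Let $a$ be an $s$-root and $b$ a $t$-root in $L^B$.

(i) We have $\la a,a\ra=1$. If $s=t$, then $\la a,b\ra\leq 2$.

(ii) If $s\neq t$, then $\la a,b\ra\leq 0$. If, in addition, $a$ and $b$ both have a non-zero component at some edge, then $\la a,b\ra\leq -7$.

(iii) For all $x,x'\in U^B$, we have $\la x,a\ra<0$ and $\la x,x'\ra<0$.
\end{lemma}

\begin{proof}
By \eqref{gram}, $\la u_s,u_s\ra=\la u_s,w_s\ra=1$ and $\la w_s,w_s\ra=0$. Hence a product of two $s$-roots receives contributions only from the edges where one of them equals $u_s$, and each such edge contributes at most $1$. This gives (i). For $s\neq t$ we have $|j(s)-j(t)|\geq 2$, so all three products in \eqref{gram} are at most $-7$. This gives (ii). Finally, if $y$ is $u_s$, $w_s$, or an element of $U$, then $y_3>0$ and $|y_1|,|y_2|\leq y_3$. For $x\in U$ it follows that $\la x,y\ra\leq(|x_1|+|x_2|-x_3)y_3<0$, whence (iii).
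\end{proof}

\subsection{Transport along paths}\label{transport}
For each even cycle $s$, choose an involution $\beta_s$ of the set $s$ exchanging the two halves, and mark one of its orbits. Each half of $s$ then contains one marked edge.

Let $s$ be $B$-alternating. Define an $s$-root $a_{B,s}\in L^B$ as follows: its component is $u_s$ at the marked edge of $B\cap s$, it is $w_s$ at the other edges of $B\cap s$, and it is $0$ at the edges of $B\setminus s$. The bijection $B\to sB$ equal to $\beta_s$ on $B\cap s$ and to the identity elsewhere induces an isometry $P_{B,s}:L^B\to L^{sB}$. We have $P_{sB,s}=P_{B,s}^{-1}$ and $P_{B,s}\,a_{B,s}=a_{sB,s}$.

Every root $a$ defines an integral reflection $R(a)x=x-2\la x,a\ra a$. To the gliding of $B$ along $s$ we assign the isometry
$$T_{B,s}=P_{B,s}\,R(a_{B,s})=R(a_{sB,s})\,P_{B,s}:L^B\to L^{sB}.$$
Clearly $T_{sB,s}T_{B,s}$ is the identity. The map $T_{B,s}$ is the sum of the identity on the components indexed by $B\setminus s$ and of an isometry $L^{B\cap s}\to L^{s\setminus B}$ depending only on $s$ and $B\cap s$. Therefore $T_{sB,t}T_{B,s}=T_{tB,s}T_{B,t}$ for independent $B$-alternating cycles $s,t$. By Section~\ref{paths}, the composition $T_\gamma$ of these isometries along an edge path $\gamma$ depends only on the homotopy class of $\gamma$. We obtain a homomorphism
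$$\rho:\pi_A\to O(2N,N;\ZZ),\qquad \rho(\alpha)=T_{\alpha^{-1}}.$$

\subsection{Positivity}\label{positivity}
Consider a path $\gamma$ with cycles $s_1,\dots,s_n$ and matchings $B_0,\dots,B_n$. Let $Q_k:L^{B_0}\to L^{B_k}$ be the composition of the first $k$ maps $P_{B_{i-1},s_i}$. It merely relabels the components. Put
$$a_k=Q_{k-1}^{-1}\,a_{B_{k-1},s_k}=Q_k^{-1}\,a_{B_k,s_k}.$$
This is an $s_k$-root in $L^{B_0}$. Since $T_{B_{k-1},s_k}Q_{k-1}=Q_kR(a_k)$, we have
$$T_\gamma=Q_nR(a_n)\cdots R(a_1).$$
Fix $x\in U^{B_0}$ and define real numbers $y_1,\dots,y_n$ recursively by
\begin{equation}\label{rec}
y_k=-\la x,a_k\ra-2\sum_{i<k}y_i\,\la a_i,a_k\ra .
\end{equation}
Induction on $k$ shows that $R(a_k)\cdots R(a_1)x=x+2\sum_{i\leq k}y_ia_i$. In particular,
\begin{equation}\label{expand}
T_\gamma x=Q_n\Big(x+2\sum_{k=1}^n y_ka_k\Big).
\end{equation}

\begin{lemma}\label{key}
If $\gamma$ is reduced, then $y_k\geq-\la x,a_k\ra>0$ for all $k$, and $y_k\geq 2y_i$ whenever $i<k$ and $s_i$ meets $s_k$.
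\end{lemma}

\begin{proof}
We use induction on $k$. Let $J$ be the set of all $i<k$ such that $s_i$ meets $s_k$. By Lemma~\ref{products} and the induction hypothesis, $-\la x,a_k\ra>0$, and every index $i$ with $s_i\neq s_k$ makes a nonnegative contribution to the right-hand side of \eqref{rec}. This settles the case $J=\emptyset$.

Otherwise, choose $j\in J$ with $y_j$ maximal. No cycle $s_l$ with $j<l<k$ meets both $s_j$ and $s_k$, since such an $l$ would belong to $J$ and satisfy $y_l\geq 2y_j$. As $\gamma$ is reduced, it follows that $s_j\neq s_k$.

Pick a common vertex $v$ of $s_j$ and $s_k$. It lies on none of $s_{j+1},\dots,s_{k-1}$. Hence $(B_j)_v$ and $(B_{k-1})_v$ are the same edge $e$. This edge belongs to both $s_j$ and $s_k$, and the intermediate relabelings leave the component at $e$ in place. So $Q_{k-1}a_j$ and $Q_{k-1}a_k$ both have a non-zero component at $e$. By Lemma~\ref{products}(ii), the index $j$ contributes at least $14y_j$ to \eqref{rec}.

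The indices $i<k$ with $s_i=s_k$ all lie in $J$. The corresponding numbers $y_i$ do not exceed $y_j$, and each is at least twice the preceding one. Their sum is therefore at most $2y_j$. By Lemma~\ref{products}(i), these indices together contribute at least $-8y_j$. Thus $y_k\geq-\la x,a_k\ra+6y_j$, which implies both claims.
\end{proof}

\subsection{The embedding theorem}\label{embedding}
By a \emph{proper cone} in a finite-dimensional real vector space we mean a non-empty open convex cone whose closure contains no line. A \emph{properly convex manifold} is the quotient of the projectivization of a proper cone by a group of projective transformations acting freely and properly discontinuously. We write $\|\cdot\|$ for the Euclidean operator norm.

\begin{theor}\label{main}
Let $A$ be a matching with $N$ edges in a finite graph.

(i) The homomorphism $\rho:\pi_A\to O(2N,N;\ZZ)\subset GL_{3N}(\ZZ)$ is injective.

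(ii) We have $\|\rho(\alpha)\|\geq N^{-1}2^{|\alpha|/N}$ for all $\alpha\in\pi_A$. Hence $\rho$ is a quasi-isometric embedding of $\pi_A$ in $GL_{3N}(\RR)$.

(iii) The group $\rho(\pi_A)$ preserves a proper cone in $\RR^{3N}$, and $\pi_A$ is the fundamental group of a properly convex manifold of dimension $3N-1$.
\end{theor}

\begin{proof}
Let $\alpha\neq1$, and let $\gamma$ be a shortest loop representing $\alpha^{-1}$. It is reduced and has length $n=|\alpha|\geq1$. Apply Section~\ref{positivity} with $x$ equal to the vector $z\in U^A$ all of whose components are $(0,0,1)$. We have $Q_nz=z$ and $\la z,z\ra=-N$. The numbers $-\la z,a_k\ra$ are positive integers, so $y_k\geq 1$ for all $k$.

Each cycle has at least two vertices, and $\Gamma$ has $2N$ vertices. Some vertex thus lies on $s_k$ for at least $n/N$ values of $k$, and Lemma~\ref{key} gives $\max_k y_k\geq 2^{n/N-1}$. By \eqref{expand},
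$$-\la\rho(\alpha)z,z\ra=N-2\sum_{k=1}^n y_k\la a_k,z\ra\geq N+2^{n/N}.$$
In particular $\rho(\alpha)z\neq z$, which proves (i). The left-hand side is at most $N\|\rho(\alpha)\|$, which proves the inequality in (ii). Since a homomorphism from a finitely generated group is Lipschitz, (ii) follows.

Now take any $\alpha\in \pi_A$ and $x,x'\in U^A$. By \eqref{expand} and Lemma~\ref{key}, the vector $\rho(\alpha)x$ is the sum of an element of $U^A$ and a nonnegative combination of roots. Lemma~\ref{products}(iii) gives $\la\rho(\alpha)x,x'\ra<0$. Let $\Omega$ be the convex hull of $\bigcup_\alpha\rho(\alpha)U^A$. It is an invariant open convex cone, and by bilinearity and invariance of the form, $\la x,x'\ra<0$ for all $x,x'\in\Omega$. If $y$ and $-y$ both lie in $\overline\Omega$, then $y$ is orthogonal to the open set $\Omega$, so $y=0$. Hence $\Omega$ is a proper cone.

The group $\rho(\pi_A)$ consists of integral matrices and does not contain $-1$. It therefore maps isomorphically onto a discrete subgroup of $PGL_{3N}(\RR)$. This subgroup preserves the Hilbert metric on the projectivization of $\Omega$, so it acts there properly discontinuously. The action is free because $\pi_A$ is torsion-free.
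\end{proof}

\begin{corol}\label{sl}
The group of a matching with $N$ edges in a finite graph embeds in $SL_{3N+1}(\ZZ)$. For odd $N$, it embeds in $SL_{3N}(\ZZ)$.
\end{corol}

\begin{proof}
Use $\rho\oplus\det\rho$ in the first case and $(\det\rho)\,\rho$ in the second. The latter map is injective since $-1\notin\rho(\pi_A)$.
\end{proof}

\section{Lower bounds}\label{bounds}

\subsection{Free groups and cones}
We denote the first and second derived subgroups of a group $F$ by $F'$ and $F''$. The next lemma is well known.

\begin{lemma}\label{spectral}
If $F\subset GL_m(\RR)$ is a discrete non-abelian free group, then some element of $F''$ has spectral radius greater than $1$.
\end{lemma}

\begin{proof}
Suppose not, and let $W$ be a composition factor of the $F''$-module $\CC^m$. The traces of the elements of $F''$ on $W$ are bounded. These elements span $\End(W)$ by Burnside's theorem, and the trace form is nondegenerate. So the image of $F''$ in $GL(W)$ is relatively compact. Thus $F''$ lies in a closed group of block triangular matrices which is an extension of a compact group by a unipotent group. Such a group is amenable, and so are its discrete subgroups. But $F''$ is a non-abelian free group.
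\end{proof}

The following lemma is in the spirit of Benoist's study of groups preserving cones \cite{Be}. We do not assume the action to be irreducible.

\begin{lemma}\label{cone}
Let a group $F$ act linearly on a finite-dimensional real vector space $V$ and preserve a proper cone $\Omega$. If some $g\in F''$ has spectral radius $\lambda>1$, then the $F$-module $V\otimes\CC$ has a composition factor of dimension at least $3$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. The Perron--Frobenius theorem for cones gives a non-zero $v\in\overline\Omega$ with $gv=\lambda v$. The span of the orbit $Fv$ contains an invariant proper cone, namely the relative interior of its intersection with $\overline\Omega$. By induction, we may assume that $Fv$ spans $V$.

Let $W$ be a maximal proper submodule of $V$; then $v\notin W$. Suppose first that $W\neq0$. If there is $x\in W\cap\Omega$, then $cx-v\in\Omega$ for some $c>0$. For a linear form $\varphi$ positive on $\overline\Omega\setminus\{0\}$, we get $c\,\varphi(g^nx)\geq\lambda^n\varphi(v)$ for all $n$. So $g$ has spectral radius $\lambda$ on $W$, and the induction hypothesis applies to $W$ with the cone $W\cap\Omega$. If $W\cap\Omega=\emptyset$, then the image of $\Omega$ in $V/W$ is an open convex cone missing $0$. The largest subspace contained in its closure is a proper submodule of $V/W$, hence zero. This cone is therefore proper. Since $\lambda$ is an eigenvalue of $g$ on $V/W$, the induction hypothesis applies to $V/W$.

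It remains to treat an irreducible $V$. The algebra $D=\End_F(V)$ is $\RR$, $\CC$, or the quaternions. Put $k=\dim_DV$. The composition factors of $V\otimes\CC$ have dimension $k$ in the first two cases and $2k$ in the third. If $k=1$, then $F$ acts by Euclidean similarities and $F'$ acts by isometries, contrary to $\lambda>1$. We must therefore only exclude $k=2$ with $D=\RR$ or $D=\CC$.

If $V=\RR^2$, then $F$ permutes the two boundary rays of $\Omega$. Its image is metabelian, so $g$ acts trivially, a contradiction. If $V=\CC^2$ and $F$ acts complex linearly, then $g$ acts by an element of $SL_2(\CC)$ with eigenvalues $\lambda^{\pm1}$. The map $p=\lim\lambda^{-n}g^n$ is a complex linear projection onto $\CC v$, and $p(\overline\Omega)\subset\overline\Omega$. For $h\in F$, write $phv=cv$ with $c\in\CC$. All the vectors $c^nv=(ph)^nv$ lie in $\overline\Omega$. As $\overline\Omega$ is a convex cone containing no line, $c$ is a nonnegative real number. Thus $p$ maps the real span $V$ of $Fv$ into $\RR v$, again a contradiction.
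\end{proof}

\subsection{Optimality}
The \emph{real rank} of a real algebraic group $G\subset GL_m(\RR)$ is the largest dimension of a commutative subalgebra of its Lie algebra consisting of matrices diagonalizable over $\RR$. For $O(2N,N)$ it equals $N$. Part (i) of the next theorem is a standard count, which we include because it is also used in (ii).

\begin{theor}\label{lower}
Let $N\geq1$, and let $A$ be a matching with $N$ edges as in Example~\ref{example}.

(i) If $\pi_A$ embeds in $GL_m(\CC)$, then $m\geq2N$.

(ii) If $\pi_A$ is isomorphic to a discrete subgroup of $GL_m(\RR)$ preserving a proper cone, then $m\geq3N$. Every properly convex manifold with fundamental group $\pi_A$ has dimension at least $3N-1$.

(iii) If $\pi_A$ is isomorphic to a discrete subgroup of a real algebraic group $G\subset GL_m(\RR)$, then the real rank of $G$ is at least $N$.
\end{theor}

\begin{proof}
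The group $\pi_A$ contains a product $H=H_1\times\dots\times H_N$ of non-abelian free groups. Given a faithful action on $\CC^m$, let $d_i$ be the largest dimension of a composition factor of $\CC^m$ as an $H_i$-module. Since $H_i$ is not solvable, $d_i\geq2$. Every composition factor for $H$ is a tensor product of irreducible modules over $H_1,\dots,H_N$. For each $i$, select one whose $i$-th tensor factor has dimension $d_i$. The same composition factor may be selected for several $i$, but a product of integers $\geq 2$ is at least their sum. Hence $m\geq d_1+\dots+d_N$, which proves (i).

In the setting of (ii), Lemmas~\ref{spectral} and~\ref{cone} give $d_i\geq3$ for all $i$, so $m\geq3N$. The deck group of a properly convex manifold of dimension $m-1$ lifts to a discrete group of matrices of determinant $\pm1$ preserving the cone. This gives the second claim of (ii).

For (iii), use Lemma~\ref{spectral} to choose $g_i\in H_i''$ of spectral radius greater than $1$. Let $h_i$ be the logarithm of the hyperbolic part of $g_i$ in its real Jordan decomposition. Thus $h_i$ acts as $\log|\xi|$ on the generalized eigenspace of $g_i$ with eigenvalue $\xi$. It lies in the Lie algebra of $G$, is diagonalizable over $\RR$, and is a polynomial in $g_i$. In particular, the $h_i$ commute, and $\tr(h_i^2)>0$.

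For $i\neq j$, each eigenspace $W$ of $h_j$ is invariant under $H_i$. Since $g_i\in H_i'$, we have $\tr(h_i|_W)=\log|\det(g_i|_W)|=0$. Summing over the eigenspaces gives $\tr(h_ih_j)=0$. So $h_1,\dots,h_N$ are linearly independent.
\end{proof}

\subsection{Remark}
We do not know whether the groups of all matchings with $N$ edges embed in $GL_{2N}(\ZZ)$. This is so for $N=1$, where the groups are free. By Example~\ref{example}, a positive answer in general would embed $(F_3)^N*\ZZ$ in $GL_{2N}(\ZZ)$. By the proof of Theorem~\ref{lower}, such an embedding cannot preserve a proper cone.

\section{Conjugacy in matching groups}\label{conjsec}

\subsection{The typing homomorphism}\label{typing}
Let $\A$ be the right-angled Artin group with a generator $g_s$ for each even cycle $s$ of $\Gamma$, and with relations $g_sg_t=g_tg_s$ for independent $s,t$. Choose a half $s^+$ of each $s$. Assign to the gliding from $B$ to $sB$ the letter $g_s$ if $s^+\subset sB$, and the letter $g_s^{-1}$ otherwise. An edge path $\gamma$ then spells a word, whose value $\mu(\gamma)\in\A$ is a homotopy invariant. The resulting map $\mu:\pi_A\to\A$ is Turaev's \emph{typing homomorphism}. It is injective \cite[Sections 5.2 and 6.4]{Tu}.

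We use two standard facts about words in $\A$; see \cite{Se}, \cite{CGW}. A \emph{shuffle} transposes two adjacent letters corresponding to independent cycles. A word is \emph{reduced} if no sequence of shuffles creates two adjacent mutually inverse letters. It is \emph{cyclically reduced} if no sequence of shuffles and cyclic shifts does so.

(a) Two reduced words representing the same element are related by shuffles.

(b) Two cyclically reduced words representing conjugate elements are related by shuffles and cyclic shifts.

\subsection{Conjugacy classes}
The first step of the next proof follows the approach of Crisp, Godelle, and Wiest \cite{CGW}. The second step is specific to matchings.

\begin{theor}\label{conj}
Two elements $\alpha,\beta\in\pi_A$ are conjugate in $\pi_A$ if and only if $\mu(\alpha)$ and $\mu(\beta)$ are conjugate in $\A$.
\end{theor}

\begin{proof}
Suppose that $\mu(\alpha)$ and $\mu(\beta)$ are conjugate. Choose shortest edge loops $\gamma,\delta$ in the free homotopy classes of $\alpha,\beta$. A shuffle or a cyclic shift of the word of a loop is realized by a free homotopy preserving length, while two adjacent inverse letters form a backtrack. So the words of $\gamma$ and $\delta$ are cyclically reduced. By (b), we may assume that they coincide. Let $B$ and $C$ be the base points of $\gamma$ and $\delta$.

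Let $v$ be a vertex of a cycle occurring in this word, and take the first letter $g_s^{\pm1}$ such that $s$ passes through $v$. The preceding glidings do not change the edge at $v$, and the sign of the letter tells which half of $s$ contains that edge. Hence $B_v=C_v$. Consequently, the cycles of a direct path $\tau$ from $B$ to $C$ are independent of all cycles occurring in the word. Transpositions then turn $\gamma\tau$ into $\tau\delta$. Thus $\gamma$ and $\delta$ are freely homotopic, and $\alpha$ is conjugate to $\beta$. The converse is obvious.
\end{proof}

A group is \emph{conjugacy separable in a class of groups} if any two non-conjugate elements have non-conjugate images under some homomorphism to a group of this class. For the class of finite $p$-groups one says \emph{conjugacy $p$-separable}.

\begin{corol}\label{psep}
The matching groups of finite graphs are conjugacy $p$-separable for every prime $p$. They are also conjugacy separable in the class of torsion-free nilpotent groups.
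\end{corol}

\begin{proof}
Toinet \cite{To} proved both properties for finitely generated right-angled Artin groups. By Theorem~\ref{conj}, they pass from $\A$ to $\pi_A$.
\end{proof}

\subsection{Example}
Corollary~\ref{psep} does not follow from the mere existence of an embedding in a right-angled Artin group. Let $F$ be free on $a,b$, let $\chi:F\to\ZZ/2$ send both generators to $1$, and put
$$K=\{(x,y)\in F\times F\mid\chi(x)=\chi(y)\}.$$
The centralizer of $ab$ in $F$ is generated by $ab$ and lies in $\Ker\chi$. It follows that $(ab,ab)$ and $(ba,ab)$ are not conjugate in $K$.

Let $f$ be a homomorphism from $K$ to a finite group of odd order. The subgroup $\Ker\chi\times\Ker\chi$ has index two in $K$, so $f(a,a)=f(x,y)$ for some $x,y\in\Ker\chi$. Then $f(ba,1)=f(x^{-1}abx,1)$, and so $f(x,1)$ conjugates $f(ab,ab)$ to $f(ba,ab)$. Thus $K$ is not conjugacy $p$-separable for any odd $p$. In particular, $K$ is not a retract of the matching group of any finite graph.

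\section{Matchings vs. permutations}\label{permsec}

\subsection{The permutation homomorphisms}
We recall the construction of \cite[Sections 9.4 and 9.7]{Tu}. A \emph{v-orientation} of $\Gamma$ selects on each even cycle one of the two sets consisting of every second vertex. For a map $n:E\to\{0,1,2,\dots\}$, let $\Gamma^n$ be obtained by dividing each edge $e$ into $2n(e)+1$ \emph{small edges}. The perfect matchings, even cycles, and v-orientations of $\Gamma^n$ correspond naturally to those of $\Gamma$.

Fix $n$ and a v-orientation. Place a marker on each small edge of the matching corresponding to $A$. During a gliding along $s$, each marker on $s$ crosses the selected endpoint of its small edge and stops on the next small edge of $s$. A loop at $A$ thereby permutes the markers. This is Turaev's homomorphism $\sigma_{N+|n|}\theta^n_A$, where $|n|=\sum_e n(e)$. Let $K_A\subset\pi_A$ be the intersection of the kernels of these homomorphisms over all $n$ and all v-orientations. His question is whether $K_A=1$.

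\subsection{The common kernel}
For $\alpha\in\pi_A$, let $\nu_s(\alpha)$ be the exponent sum of $g_s$ in $\mu(\alpha)$. These numbers define a homomorphism $\nu=(\nu_s)_s$ from $\pi_A$ to a free abelian group.

\begin{lemma}\label{flux}
We have $K_A\subset\Ker\nu$, and every element of $\Ker\nu$ has a positive power in $K_A$.
\end{lemma}

\begin{proof}
In a gliding along $s$, all markers on $s$ move in the same direction around $s$. This direction does not depend on $n$. It is reversed if we reverse the gliding, and also if we change the selection of vertices on $s$. Let $c_s$ be the integral $1$-cycle of $\Gamma$ given by $s$ with the direction of a gliding with letter $g_s$. Put $c(\alpha)=\sum_s\nu_s(\alpha)c_s$.

Represent $\alpha$ by a loop of length $\ell$. Call a marker in an edge $e\in E$ \emph{deep} if initially there are at least $\ell$ small edges of $e$ on each side of it. A deep marker never leaves $e$, and its total displacement is the coefficient of $e$ in $c(\alpha)$. At most $2\ell|E|$ markers are not deep. If $\nu(\alpha)=0$, then all deep markers return to their places, whatever $n$ and the v-orientation are. Hence $\alpha^{(2\ell|E|)!}\in K_A$.

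If $\nu_s(\alpha)\neq0$ for some $s$, then changing the selection on $s$ changes $c(\alpha)$. So for a suitable v-orientation, some edge $e$ has a non-zero coefficient in $c(\alpha)$. For $n(e)>\ell$ this edge carries a deep marker, which is displaced. Thus $\alpha\notin K_A$.
\end{proof}

\begin{theor}\label{perm}
The group $K_A$ is trivial if and only if $\pi_A$ is abelian.
\end{theor}

\begin{proof}
Since $\pi_A$ is torsion-free, Lemma~\ref{flux} shows that $K_A=1$ if and only if $\nu$ is injective. If $\nu$ is injective, then $\pi_A$ is abelian. Suppose conversely that $\nu(\alpha)=0$ for some $\alpha\neq1$. We construct two loops that do not commute.

The word of a shortest loop representing $\alpha$ is non-empty and reduced, and its exponent sums vanish. It therefore has a subword $g_s^{\varepsilon}\,w\,g_s^{-\varepsilon}$, $\varepsilon=\pm1$, where $w$ does not involve $g_s$ but involves some $g_t$ such that $t$ meets $s$. The subpath spelling $w$ joins two matchings $B,C$ containing the same half of $s$. Close it up by a direct path from $C$ to $B$; the cycles of that path are independent of $s$. We get a loop $\delta$ at $B$ such that $d=\mu(\delta)$ can be written without $g_s$. By (a), neither $w$ nor $d$ lies in the subgroup generated by the $g_r$ with $r$ independent of $s$. So, for a reduced word representing $d$, the word $g_s^{\varepsilon}dg_s^{-\varepsilon}$ is also reduced. Hence this element cannot be written without $g_s$.

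The distinct cycles $s,t$ meet, so some edge $e\in t\setminus s$ has an endpoint $v$ on $s$. As $t$ occurs in a path, some $B'\in\D$ contains $e$. Let $\tau$ be the loop formed by the gliding from $B$ to $sB$, a direct path from $sB$ to $B'$, and a direct path from $B'$ to $B$. In each of the direct paths, the only cycle through $v$ contains $e$ and so differs from $s$. Thus $\mu(\tau)=g_s^{-\varepsilon}h$, where $h$ is written without $g_s$.

If $\delta$ and $\tau$ commuted, we would have $g_s^{\varepsilon}dg_s^{-\varepsilon}=hdh^{-1}$, contrary to the above. Therefore $\pi_1(X,B)\cong\pi_A$ is not abelian.
\end{proof}

In particular, Turaev's question has a negative answer for the graph with two vertices and four edges.

\end{document}
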